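\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\1{\mathbf 1}
\def\X{\mathbf X}
\def\Y{\mathbf Y}
\def\x{\mathbf x}
\def\z{\mathbf z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title{Estimation of stationary determinantal point processes without mixing assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The law of a stationary determinantal point process is proved to be estimable from a single realization, at a polynomial rate, uniformly over kernels with a given H\"older regularity. No decay of the kernel and no mixing property are assumed. In a window of volume $n$, the divergence per unit volume is at most of order $n^{-1/5}\log n$, in every dimension. For spectral densities comparable to a Whittle--Mat\'ern density, and otherwise arbitrary, the minimax rate is exactly $\sqrt{\log n/n}$. These results follow from an inequality that bounds the relative entropy between two determinantal point processes by the uniform distance between their kernels.
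\end{abstract}

\section{Introduction}

Determinantal point processes (DPPs) form a standard class of models for point patterns with repulsion. They go back to~\cite{macchi}, and their probabilistic theory is developed in~\cite{soshnikov} and~\cite{shirai}. They are used in spatial statistics~\cite{LMR} and in machine learning~\cite{KT}. A stationary DPP on $\R^d$ is specified by a covariance function $C$, its kernel, whose spectral density takes values in $[0,1]$. In spatial statistics the data usually consist of one realization, observed in a large window.

The asymptotic theory in this setting has been built on weak dependence. Brillinger mixing is studied in~\cite{BLbrillinger} and~\cite{heinrich}, and mixing through negative association in~\cite{PDL}. These properties lead to limit theorems for summary statistics, such as the intensity and the pair correlation function, and for estimators in parametric models~\cite{BLcontrast}. The parametric likelihood is approximated in~\cite{PL}. Estimation of the whole law, outside a parametric model, has been considered when independent copies of the process are available, see~\cite{baraud,baraud26,FB}, and~\cite{BMRU} for finite ground sets. To our knowledge, no rate is known for this problem from a single realization.

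We show that the law can be estimated from one realization without any assumption on the dependence at large distances. This is in contrast with stationary Gaussian sequences. For those, the relative entropy per unit time is comparable to the squared $L^2$ distance between the covariances, when the spectral densities lie between two positive constants. Such a class is not totally bounded in $L^2$, and so rates of estimation rest on a smoothness assumption on the spectral density. Comparisons of DPPs through their eigenvalues and eigenfunctions, as in~\cite{baraud} and~\cite{DM}, meet the same obstacle.

Our main result, Theorem~\ref{main}, replaces the $L^2$ distance by the \emph{uniform} distance. If two kernels have norm at most $1-\delta$, and a Poisson process of intensity $\tau$ is added to both DPPs, then the relative entropy per unit volume is at most
\[
\delta^{-2}\,\tau^{-1}\sup_{x,y}|K_1(x,y)-K_0(x,y)|^2,
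\]
up to a logarithmic factor in $\delta$ and $\tau$. For the uniform distance on the window, the set of stationary kernels is small, whatever their decay.

The statistical consequences are the following. The loss is the R\'enyi divergence of order $1/2$ per unit volume, the window has volume $n$, and the kernels obey a common H\"older bound.
\begin{itemize}
\item Over all such kernels, a sieved maximum likelihood estimator has risk $O(n^{-1/5}\log n)$. This class contains the most repulsive stationary DPP of~\cite{BLrepulsive}.
\item If the spectral density stays away from $1$, the risk is $O(n^{-1/3}\log n)$.
\item If it is moreover comparable to a Whittle--Mat\'ern density, the minimax risk is of order $\sqrt{\log n/n}$. The spectral density need not be continuous anywhere.
\end{itemize}
None of these rates depends on the dimension or on the H\"older exponent. They also hold for the minimax redundancy in Kullback--Leibler divergence. In the first two cases we do not determine the optimal exponent: we only prove that it is at most $1/2$. We make no claim about computational cost.

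Section~\ref{prelim} collects the facts on DPPs and divergences that we need. The comparison inequality is stated and proved in Section~\ref{secmain}, and its statistical applications are presented in Section~\ref{secstat}. Their proofs occupy Sections~\ref{proofgeneral} and~\ref{proofsharp}. Section~\ref{appendix} is an appendix with two estimates for kernels of Whittle--Mat\'ern type.

\section{Preliminaries}\label{prelim}

\subsection{Determinantal point processes}

Let $W\subset\R^d$ be a finite union of closed cubes, with volume $|W|$. A \emph{kernel on $W$} is a continuous symmetric function $K:W^2\to\R$. We identify it with its integral operator on $L^2(W)$, and inequalities between kernels are meant in the operator sense. A configuration $\x$ is a finite subset of $W$. We write $|\x|$ for its cardinality and $K_\x$ for the matrix $(K(x,y))_{x,y\in\x}$. By continuity, $K\le K'$ implies $K_\x\le K'_\x$.

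\begin{definition}
Let $0\le K\le I$. The DPP with kernel $K$ is the point process on $W$ with joint intensities $\det K_\x$. Its law is denoted by $P_K$. For $\tau\ge0$, $P_{K,\tau}$ is the law of its union with an independent Poisson process of intensity $\tau$.
\end{definition}

Existence and uniqueness are proved in~\cite{macchi,soshnikov}. Let $\F(C)(\xi)=\int C(x)e^{2i\pi x\cdot\xi}dx$ be the Fourier transform, extended to $L^2(\R^d)$. A \emph{stationary kernel} is a continuous even function $C\in L^2(\R^d)$, real valued, with $0\le\F(C)\le1$. It defines a stationary DPP on $\R^d$ with intensity $C(0)=\int\F(C)$, see~\cite{LMR}. Its restriction to $W$ has kernel $C(x-y)$, and we write $P_C$ and $P_{C,\tau}$ for the corresponding laws. We consider three classes of stationary kernels.

\medskip
\noindent{\bf Class $\K(\alpha,B)$,} for $\alpha\in(0,1]$ and $B>0$. It consists of all stationary kernels with
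\[
\int_{\R^d}(1+|\xi|^\alpha)\,\F(C)(\xi)\,d\xi\le B.
\]

\noindent{\bf Class $\K_\delta(\alpha,B)$,} for $\delta\in(0,1/2]$. It consists of the kernels of $\K(\alpha,B)$ with $\F(C)\le1-\delta$.

\medskip
\noindent{\bf Class $\M_\delta(s,A)$,} for $s>d/2$ and $A\ge2$. It consists of the stationary kernels with $\F(C)\le1-\delta$ and
\[
A^{-1}(1+|\xi|^2)^{-s}\le\F(C)(\xi)\le A(1+|\xi|^2)^{-s}.
\]

The condition defining $\K(\alpha,B)$ bounds the intensity by $B$ and gives
\begin{equation}\label{holder}
|C(x)-C(y)|\le2\pi B|x-y|^\alpha .
\end{equation}
It is a local condition. Every H\"older continuous stationary kernel satisfies it for some $\alpha$ and $B$, however slowly it decays. The class $\M_\delta(s,A)$ is contained in some $\K_\delta(\alpha,B)$.

\subsection{Densities, thinning and divergences}

We recall some standard formulas, see~\cite{shirai} and~\cite{GY}. If $\X\sim P_{K,\tau}$ and $g$ is bounded and measurable, then
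\begin{equation}\label{pgf}
\E\prod_{x\in\X}(1+g(x))=e^{\tau\int g}\det(I+gK).
\end{equation}
In particular, keeping each point of $\X$ independently with probability $r$ turns $P_{K,\tau}$ into $P_{rK,r\tau}$.

Assume $\|K\|<1$. Then $L=K(I-K)^{-1}$ is a kernel on $W$, and
\begin{equation}\label{KL}
K\le L\le(1-\|K\|)^{-1}K .
\end{equation}
Let $\nu$ be the measure on configurations given by $\int F\,d\nu=\sum_{k\geq0}\frac1{k!}\int_{W^k}F$. The density of $P_{K,\tau}$ with respect to $\nu$ is
\begin{equation}\label{density}
p(\x)=e^{-\tau|W|}\det(I-K)\det(L_\x+\tau I).
\end{equation}
We use the next formulas only when $\tau>0$ or all the matrices $L_\x$ are invertible. Set
\[
G=G(\x)=(L_\x+\tau I)^{-1},\qquad L^\x(u,v)=L(u,v)-\sum_{x,y\in\x}L(u,x)G_{xy}L(y,v).
\]
The Papangelou intensity is $\lambda(y|\x)=p(\x\cup y)/p(\x)=\tau+L^\x(y,y)$. It is the minimum of the quadratic form $L_{\x\cup y}+\tau I$ over the vectors whose coordinate at $y$ equals $1$. Hence it is monotone in this form, and
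\begin{equation}\label{papbounds}
\tau\le\lambda(y|\x)\le\tau+L(y,y).
\end{equation}
Block inversion gives $p(\z\cup x)G_{xx}(\z\cup x)=p(\z)$ and
\begin{equation}\label{block}
\frac{p(\z\cup\{x,y\})}{p(\z)}=\lambda(x|\z)\lambda(y|\z)-L^\z(x,y)^2,\qquad
G_{xy}(\z\cup\{x,y\})=-\frac{p(\z)L^\z(x,y)}{p(\z\cup\{x,y\})}.
\end{equation}
By the definition of $\nu$, for every function $h$ for which the integrals converge,
\begin{align}
\E\sum_{x\in\X}G_{xx}\,h(x,\X\setminus x)&=\int_W\E\,h(x,\X)\,dx,\label{gnz1}\\
\E\sum_{x\ne y\in\X}G_{xy}\,h(x,y,\X\setminus\{x,y\})&=-\int_{W^2}\E\big[L^\X(x,y)h(x,y,\X)\big]dx\,dy.\label{gnz2}
\end{align}
Since $G\le\tau^{-1}I$, we get from~\eqref{gnz1}
\begin{equation}\label{trace}
\E\sum_{x,y\in\X}G_{xy}^2\le\tau^{-1}\,\E\tr G=|W|/\tau .
\end{equation}

We also need that, for $F(\x)=\prod_{x\in\x}(1+g(x))$ with $g$ continuous and $-1<g\le0$,
\begin{equation}\label{minor}
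\E\big[F(\X)L^\X(u,v)\big]=\E F(\X)\cdot\big[K(I+gK)^{-1}\big](u,v).
\end{equation}
Indeed, $\det(L_\x+\tau I)L^\x(u,v)$ is the determinant of $L_\x+\tau I$ bordered by $u$ and $v$. Put $h=1+g$ and expand in powers of $\tau$. By Fredholm's formula for the first minor, the integral of this determinant against $F\,d\nu$ is $e^{\tau\int h}\det(I+hL)\,[L(I+hL)^{-1}](u,v)$. Then~\eqref{minor} follows from $(I+hL)(I-K)=I+gK$.

We write $\nabla_xF(\x)=F(\x)-F(\x\setminus x)$. This vanishes if $x\notin\x$, and $\nabla_x\nabla_x=\nabla_x$.

\begin{definition}
For two laws $P$ and $Q$ on configurations, $\KL(P\|Q)$ is the Kullback--Leibler divergence, $\Aff(P,Q)=\int\sqrt{dP\,dQ}$ is the Hellinger affinity, and
\[
D(P,Q)=-2\log\Aff(P,Q),\qquad \mathcal W(P,Q)=\sup_{|\nabla F|\le1}\Big|\int F\,dP-\int F\,dQ\Big|.
\]
\end{definition}

Thus $D$ is the R\'enyi divergence of order $1/2$, and $D\le\KL$. The Kantorovich--Rubinstein distance $\mathcal W$ compares the means of all statistics that change by at most $1$ when a point is removed. For two distinct stationary processes these quantities are typically of order $|W|$, so we divide them by the volume.

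\section{Main result}\label{secmain}

Throughout this section, $K_0$ and $K_1$ are kernels on $W$, not necessarily stationary. We fix $\tau>0$ and set $\Delta=K_1-K_0$ and $K_u=K_0+u\Delta$ for $u\in[0,1]$. A function on configurations is called \emph{moderate} if it is bounded by $c^{1+|\x|}$ for some $c$.

The first step is a formula for the variation of an expectation with the kernel. It involves only first and second differences of the test function.

\begin{lemma}\label{derivative}
Assume that $K_0$ and $K_1$ are nonnegative with norm less than $1$. If $F$ is moderate and $\X\sim P_{K_u,\tau}$, then
\[
\frac{d}{du}\,\E F(\X)=\E\sum_{x,y\in\X}\Delta(x,y)\,G_{xy}\,\nabla_x\nabla_yF(\X).
\]
\end{lemma}

\begin{proof}
By~\eqref{density} and Hadamard's inequality, the density of $P_{K_u,\tau}$ and its derivative in $u$ are moderate, uniformly in $u$. So both sides are integrals of $F$ against signed measures with moderate densities. Such measures are determined by their Laplace functionals. We may therefore take $F(\x)=\prod_{x\in\x}(1+g(x))$ with $g$ continuous and $-1<g\le0$.

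Write $K=K_u$. By~\eqref{pgf}, the left-hand side is
\[
\E F\cdot\tr\big[(I+gK)^{-1}g\Delta\big]=\E F\cdot\Big(\tr[g\Delta]-\tr\big[gK(I+gK)^{-1}g\Delta\big]\Big).
\]
On the right-hand side, $\nabla_xF(\X)=g(x)F(\X\setminus x)$, and $\nabla_x\nabla_yF(\X)=g(x)g(y)F(\X\setminus\{x,y\})$ for $x\ne y$. By~\eqref{gnz1}, the terms $x=y$ contribute $\E F\cdot\tr[g\Delta]$. By~\eqref{gnz2} and~\eqref{minor}, the terms $x\ne y$ contribute the second trace.
\end{proof}

We now assume that $0\le K_0,K_1\le(1-\delta)I$ with $\delta\in(0,1/2]$. Put $q=e^{2\delta/3}$, so that $q^2\le2$ and $q(1-\delta)\le1-\delta/4$. Define
\begin{equation}\label{Gamma}
\Gamma=\sup_{0\le u\le1}\E\sum_{x,y\in\X}\Delta(x,y)^2G_{xy}^2,\qquad\text{where }\X\sim P_{qK_u,q\tau},
\end{equation}
and $G$ is the matrix associated with $P_{qK_u,q\tau}$. Let $\ell$ be either of the numbers
\begin{equation}\label{ell}
\log\Big(1+\frac{4b}{\delta\tau}\Big),\ \ b=\max_{i,x}K_i(x,x),\qquad\text{or}\qquad\log\frac{4\Lambda}{\delta},
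\end{equation}
the second being allowed when $\Lambda^{-1}K_0\le K_1\le\Lambda K_0$. For $1\le t\le q$ and $0\le u\le1$, the ratio of the Papangelou intensities of $P_{tK_u,t\tau}$ and $P_{tK_0,t\tau}$ lies in $[e^{-\ell},e^\ell]$. For the first choice this follows from~\eqref{KL} and~\eqref{papbounds}. For the second it follows from~\eqref{KL} and the monotonicity of $\lambda$.

\begin{theorem}\label{main}
Under these assumptions,
\[
\KL(P_{K_1,\tau}\|P_{K_0,\tau})\le\frac{5(2+\ell)}{\delta^2}\,\Gamma\le\frac{5(2+\ell)}{\delta^2\,\tau}\,|W|\sup_{x,y\in W}|K_1(x,y)-K_0(x,y)|^2 .
\]
\end{theorem}

We move the kernel from $K_0$ to $K_1$ while thinning both processes slowly. The entropy dissipated by the thinning absorbs the entropy created by the motion. This balance is the one used in semigroup proofs of the HWI and log-Harnack inequalities~\cite{BGL,wang}. A second layer of thinning makes the terms in Lemma~\ref{derivative} orthogonal.

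\begin{proof}
The second inequality follows from~\eqref{trace}. For the first one, let $\kappa=\delta/3$ and $t_u=e^{\kappa(1-u)}$, and set
\[
P_u=P_{t_uK_u,\,t_u\tau},\qquad Q_u=P_{t_uK_0,\,t_u\tau},\qquad H(u)=\KL(P_u\|Q_u).
\]
Then $H(0)=0$, and $H(1)$ is the divergence to be bounded. The densities of $P_u$ and $Q_u$, their reciprocals and their derivatives in $u$ are moderate, uniformly in $u$. We may thus differentiate under the integral. Fix $u$ and let $f=\log(dP_u/dQ_u)$. Keeping $f$ fixed, we have
\[
H'(u)=\frac{d}{dv}\Big(\int f\,dP_v-\int e^f dQ_v\Big)\Big|_{v=u}=H_1+H_2 ,
\]
where $H_1$ comes from the variation of $t_v$ and $H_2$ from that of $K_v$. Let $\Y\sim P_u$, and put $w_x=\nabla_xf(\Y)$ for $x\in\Y$. This is the logarithm of a ratio of Papangelou intensities, so $w_x\le\ell$.

\emph{The term $H_1$.} Decreasing $t_v$ amounts to removing each point at rate $\kappa$. The generator of this operation is $F\mapsto-\kappa\sum_x\nabla_xF$. Since $e^{-f}\nabla_xe^f=1-e^{-\nabla_xf}$,
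\begin{equation}\label{H1}
H_1=-\kappa\,\E\sum_{x\in\Y}\big(w_x-1+e^{-w_x}\big)\le-\frac{\kappa}{2+\ell}\,\E\sum_{x\in\Y}w_x^2 .
\end{equation}
Here we used that $w-1+e^{-w}$ is at least $w^2/2$ for $w\le0$, and at least $w^2/(2+w)$ for $w\ge0$.

\emph{The term $H_2$.} Realize $\Y$ as the thinning of $\X\sim P_{qK_u,q\tau}$ with retention probability $r=t_u/q\le e^{-\kappa}$. Let $F(\X)=\E[f(\Y)|\X]$. Lemma~\ref{derivative}, applied to the kernels $qK_v$, gives
\[
H_2=q\,\E\sum_{x,y\in\X}\Delta(x,y)G_{xy}\nabla_x\nabla_yF(\X).
\]
For $y\in\X$, let $\zeta_y=(\1_{\{y\in\Y\}}-r)/(1-r)$. Given $\X$, these variables are independent and centered, with variance $r/(1-r)$. For any function $h$,
\[
\nabla_y\E[h(\Y)|\X]=\E[\nabla_yh(\Y)|\X]=\E[h(\Y)\zeta_y|\X].
\]
Indeed, the last two expressions both equal $r$ times the difference between the conditional means of $h(\Y)$ on $\{y\in\Y\}$ and on $\{y\notin\Y\}$. We apply the first equality in $x$, and then both equalities in $y$ with $h=\nabla_xf$. This yields $\nabla_x\nabla_yF(\X)=\E[\nabla_xf(\Y)\zeta_y|\X]$ for all $x,y\in\X$. Hence
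\[
H_2=\E\sum_{x\in\Y}w_x\,g_x,\qquad g_x=q\sum_{y\in\X}\Delta(x,y)G_{xy}\,\zeta_y .
\]
Given $\X$ and the event $x\in\Y$, we have $\zeta_x=1$, and the other $\zeta_y$ remain independent and centered. Therefore
\begin{equation}\label{bessel}
\E\sum_{x\in\Y}g_x^2\le\frac{q^2r}{1-r}\,\Gamma\le\frac{2\Gamma}{\kappa}.
\end{equation}

By~\eqref{H1}, \eqref{bessel} and the inequality $wg-aw^2\le g^2/(4a)$,
\[
H'(u)\le\frac{2+\ell}{4\kappa}\cdot\frac{2\Gamma}{\kappa}=\frac{9(2+\ell)}{2\delta^2}\,\Gamma .
\]
Integrating over $u\in[0,1]$ ends the proof.
\end{proof}

The next corollary removes the Poisson noise and the bound on the norm from the first argument.

\begin{corollary}\label{cor}
Let $0\le K\le I$ and $\theta\in[1/2,1]$. If $K_1=\theta K$ and $K_0$ satisfy the assumptions of Theorem~\ref{main}, then
\[
\KL(P_K\|P_{K_0,\tau})\le(2+\ell)\Big(\frac{5\Gamma}{\delta^2}+(1-\theta)\tr K+\tau|W|\Big).
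\]
\end{corollary}

\begin{proof}
Let $\X\sim P_K$. Thin it with retention probability $\theta$ and add a Poisson process of intensity $\tau$. The result $\Y$ has law $Q=P_{K_1,\tau}$. Given $\X$, nothing is changed with probability $\theta^{|\X|}e^{-\tau|W|}$. So $dP_K/dQ\le\theta^{-|\x|}e^{\tau|W|}$, and
\[
\KL(P_K\|Q)\le2(1-\theta)\tr K+\tau|W|.
\]
Let $f=\log(dQ/dP_{K_0,\tau})$. Since $|\nabla f|\le\ell$,
\[
\E f(\X)\le\E f(\Y)+\ell\big((1-\theta)\tr K+\tau|W|\big).
\]
Finally $\KL(P_K\|P_{K_0,\tau})=\KL(P_K\|Q)+\E f(\X)$, and $\E f(\Y)$ is bounded by Theorem~\ref{main}.
\end{proof}

\section{Statistical applications}\label{secstat}

From now on, $W=[0,n^{1/d}]^d$ with $n\ge32$, and we observe one realization $\X\sim P_C$. The kernel $C$ is only known to belong to a class $\mathcal C$. The letter $c$ denotes positive constants that depend only on $d$ and on the parameters of the class, and that may change from line to line.

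A \emph{sieve} consists of kernels $C_1,\dots,C_N\in\mathcal C$ and of two numbers $\theta\in[1/2,1]$ and $\tau>0$. It defines the laws $Q_j=P_{\theta C_j,\tau}$. Let $\widehat\jmath$ maximize the density~\eqref{density} of $Q_j$ at $\X$, and set
\[
\widehat C=C_{\widehat\jmath},\qquad\widehat P=Q_{\widehat\jmath},\qquad\overline Q=\frac1N\sum_{j=1}^NQ_j .
\]
In all our sieves, $1-\theta$ and $\tau$ tend to $0$. Thus $\widehat P$ is the law of a stationary DPP together with a vanishing Poisson noise.

\subsection{Estimation of an arbitrary stationary DPP}

\begin{theorem}\label{general}
Let $\mathcal C=\K(\alpha,B)$ and $r_n=n^{-1/5}\log n$, or let $\mathcal C=\K_\delta(\alpha,B)$ and $r_n=n^{-1/3}\log n$. There is a sieve, with $1-\theta\le r_n$ and $\tau\le r_n$, such that
\begin{equation}\label{rates}
\sup_{C\in\mathcal C}\frac1n\,\E\,D(P_C,\widehat P)\le c\,r_n\qquad\text{and}\qquad\sup_{C\in\mathcal C}\frac1n\KL(P_C\|\overline Q)\le c\,r_n .
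\end{equation}
\end{theorem}

The first bound concerns estimation. The second concerns prediction: under the logarithmic score, the single model $\overline Q$ loses at most $c\,r_n$ per unit volume against the true model, whichever it is. The first bound also implies that the fitted DPP gives nearly the right mean for all Lipschitz statistics at once.

\begin{corollary}\label{wasserstein}
In the setting of Theorem~\ref{general},
\[
\sup_{C\in\mathcal C}\frac1n\,\E\,\mathcal W(P_C,P_{\widehat C})\le c\sqrt{r_n}.
\]
\end{corollary}

Both results are proved in Section~\ref{proofgeneral}. They concern the law of the process, and do not assert that $\widehat C$ is close to $C$ in $L^2$.

\subsection{The minimax rate for kernels of Whittle--Mat\'ern type}

In the class $\M_\delta(s,A)$, the roughness of the kernel at short distances is fixed, while its behaviour at large distances remains free. Here the rate can be determined up to constants. By an estimator we mean any measurable map $\widetilde P$ from configurations to laws on configurations.

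\begin{theorem}\label{sharp}
Let $\mathcal C=\M_\delta(s,A)$ and $r_n=\sqrt{\log n/n}$.
\begin{itemize}
\item[(i)] The conclusions of Theorem~\ref{general} and Corollary~\ref{wasserstein} hold with this rate.
\item[(ii)] There is $A_0=A_0(d,s)$ such that, if $A\ge A_0$ and $n$ is large enough, every estimator satisfies
\[
\sup_{C\in\mathcal C}\frac1n\,\E\,D(P_C,\widetilde P)\ge c\,r_n .
\]
\end{itemize}
\end{theorem}

Since $D\le\KL$ and a constant map is an estimator, both bounds in~\eqref{rates} are then optimal. Moreover $\M_\delta(d+1,A_0)\subset\K_\delta(\alpha,B)$ for $B$ large. So the lower bound also holds in the two classes of Theorem~\ref{general}. We leave open whether it is attained there. The proof of Theorem~\ref{sharp} is given in Section~\ref{proofsharp}.

\section{Proof of Theorem~\ref{general}}\label{proofgeneral}

\subsection{Complement on covering numbers and finite models}

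The first lemma is proved by multiplicative updates, following the method of~\cite{zhang} for classes of linear functions.

\begin{lemma}\label{covering}
For $1/n\le\eta\le1$, the class $\K(\alpha,B)$ can be partitioned into at most $\exp(c\,\eta^{-2}\log n)$ cells, such that two kernels in the same cell differ by at most $\eta$ on $W-W$.
\end{lemma}

\begin{proof}
By~\eqref{holder}, there is a set $\mathcal G\subset W-W$ of at most $n^c$ points such that two kernels of the class that differ by at most $\eta/2$ on $\mathcal G$ differ by at most $\eta$ on $W-W$. Put $e_x(\xi)=\cos(2\pi x\cdot\xi)$ and $\varphi=\F(C)$, so that $C(x)=\int\varphi e_x$. For a positive integrable function $h$, let
\[
\Phi(h)=\int\Big(\varphi\log\frac\varphi h-\varphi+h\Big)\ge0 .
\]
Let $h_0(\xi)=(1+|\xi|)^{-d-1}$. Since $\varphi\le1$ and $\int\varphi\log(1+|\xi|)\le c$, we have $\Phi(h_0)\le\Phi_0$ for a constant $\Phi_0\ge1$. The inequality $\Phi(h/2)\ge0$ gives $\int h\le2\Phi(h)+2B$. Hence $\int h\le M:=2\Phi_0+2B$ as long as $\Phi(h)\le\Phi_0$.

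Let $t=\eta/(8M)$. Given $h_k$, suppose that $\sigma\int(\varphi-h_k)e_x>\eta/4$ for some $x\in\mathcal G$ and some sign $\sigma$. Choose the first such pair in a fixed order, and set $h_{k+1}=h_ke^{t\sigma e_x}$. Using $e^a-1\le a+a^2$ for $|a|\le1$, we obtain
\[
\Phi(h_{k+1})-\Phi(h_k)\le-\frac{t\eta}4+t^2M=-\frac{\eta^2}{64M}.
\]
So the procedure stops after at most $64M\Phi_0\eta^{-2}$ steps. The final function $h$ is determined by the list of pairs $(x,\sigma)$, and $|C(x)-\int he_x|\le\eta/4$ on $\mathcal G$. We put in one cell the kernels that produce the same list.
\end{proof}

The second lemma is classical, see~\cite{BC} and~\cite{YB}.

\begin{lemma}\label{finite}
For any sieve, if $\X\sim P$ and $\varepsilon=\min_j\KL(P\|Q_j)<\infty$, then
\[
\E\,D(P,\widehat P)\le2\log N+\varepsilon\qquad\text{and}\qquad\KL(P\|\overline Q)\le\log N+\varepsilon .
\]
\end{lemma}

\begin{proof}
The second bound follows from $\overline Q\ge Q_j/N$. Let $p$ and $q_j$ be the densities of $P$ and $Q_j$. Each variable $\sqrt{q_j(\X)/p(\X)}/\Aff(P,Q_j)$ has mean $1$, so the one with index $\widehat\jmath$ has mean at most $N$. By Jensen's inequality,
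\[
\E\,D(P,\widehat P)\le2\log N+\E\log\big(p(\X)/q_{\widehat\jmath}(\X)\big).
\]
The last term is at most $\varepsilon$ by the definition of $\widehat\jmath$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

Choose one kernel $C_j\in\mathcal C$ in each cell of Lemma~\ref{covering} that meets $\mathcal C$. Then $\log N\le c\,\eta^{-2}\log n$. Given $C\in\mathcal C$, let $C_j$ be the kernel chosen in its cell. We apply Corollary~\ref{cor} with $K_1=\theta C$, $K_0=\theta C_j$ and the first choice of $\ell$ in~\eqref{ell}. By~\eqref{trace}, $\Gamma\le n\eta^2/\tau$.

For $\mathcal C=\K(\alpha,B)$, take $\delta=\tau=n^{-1/5}$, $\theta=1-\delta$ and $\eta=n^{-2/5}$. Then $\ell\le c\log n$, and
\[
\KL(P_C\|Q_j)\le c\,n\log n\Big(\frac{\eta^2}{\delta^2\tau}+\delta+\tau\Big)\le c\,n^{4/5}\log n,\qquad\log N\le c\,n^{4/5}\log n .
\]
For $\mathcal C=\K_\delta(\alpha,B)$, the number $\delta$ is fixed. Take $\theta=1$ and $\tau=\eta=n^{-1/3}$. Both quantities are then at most $c\,n^{2/3}\log n$. In each case Lemma~\ref{finite} gives~\eqref{rates}. \qed

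\subsection{Proof of Corollary~\ref{wasserstein}}

We use the following inequality, from~\cite[Theorem 3.5]{PP}. If $\Y$ is a DPP with $\E|\Y|\le\mu$ and $|\nabla F|\le1$, then
\[
\mathbb P\big(|F(\Y)-\E F(\Y)|\ge t\big)\le5e^{-\phi},\qquad\phi=\frac{t^2}{16(t+2\mu)} .
\]
Take $\mu=Bn$ and fix $j$. Let $\Y\sim P_{\theta C_j}$, and let $\Pi$ be an independent Poisson process of intensity $\tau$. Suppose that $|\nabla F|\le1$ and $\E F(\X)-\E F(\Y)=4t$ with $t\ge2\tau n$. Let $E$ be the set of configurations where $F\ge\E F(\X)-t$.

We have $P_C(E^c)\le5e^{-\phi}$. If $\Y\cup\Pi\in E$, then $F(\Y)\ge\E F(\Y)+t$ or $|\Pi|\ge2t$, and the latter has probability at most $e^{-t}$. So $Q_j(E)\le6e^{-\phi}$, and
\[
\Aff(P_C,Q_j)\le\sqrt{P_C(E^c)}+\sqrt{Q_j(E)}\le5e^{-\phi/2}.
\]
With $D_j=D(P_C,Q_j)$, this reads $\phi\le D_j+2\log5$, which bounds $t$. Also $\mathcal W(P_{\theta C_j},P_{C_j})\le(1-\theta)Bn$ by thinning. Thus, for every $j$,
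\[
\mathcal W(P_C,P_{C_j})\le c\Big(\tau n+(1-\theta)n+1+D_j+\sqrt{n(1+D_j)}\Big).
\]
Take $j=\widehat\jmath$, and use~\eqref{rates} and Jensen's inequality. \qed

\section{Proof of Theorem~\ref{sharp}}\label{proofsharp}

For two kernels of $\M_\delta(s,A)$, we can use the second choice of $\ell$ in~\eqref{ell}, with $\Lambda=A^2$. Then $\ell\le c$, whatever $\tau$. The kernels $qK_u$ in~\eqref{Gamma} belong to $\M_{\delta/4}(s,2A)$, so Lemma~\ref{sobolev} of the appendix applies to them when $\tau\le1$. Suppose that the two kernels differ by at most $\eta$ on $W-W$, and by at most $\eta_0$ on the ball $\{|x|\le2\sqrt d\}$. By Corollary~\ref{cor} with $\theta=1$, \eqref{trace} and Lemma~\ref{sobolev},
\begin{equation}\label{matern}
\KL(P_C\|P_{C',\tau})\le
\begin{cases}
c\,n(\eta^2+\tau)&\text{if }s<d,\\
c\,n(\eta^2+\eta_0^2/\tau+\tau)&\text{for all }s>d/2 .
\end{cases}
\end{equation}

\subsection{The upper bound}

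Take $\theta=1$ and $\tau=\eta^2=r_n$. The partition of Lemma~\ref{covering} has at most $\exp(c\,nr_n)$ cells, because $\log n/r_n=nr_n$. If $s<d$, we use this partition.

If $s\ge d$, the class is bounded in the Sobolev space $H^d(\R^d)$. By~\cite{BS}, the unit ball of $H^\sigma$ on a fixed cube, for $\sigma>d/2$, can be covered by $\exp(c\,\varepsilon^{-d/\sigma})$ uniform balls of radius $\varepsilon$. We can thus refine the partition so that $\eta_0\le\eta^2$ within each cell. This multiplies the number of cells by at most $\exp(c\,\eta^{-2})$.

In both cases, choose one kernel in each cell. Then $\log N\le c\,nr_n$, and $\min_j\KL(P_C\|Q_j)\le c\,nr_n$ by~\eqref{matern}. Lemma~\ref{finite} gives~\eqref{rates}, and the proof of Corollary~\ref{wasserstein} applies without change. \qed

\subsection{The lower bound}

We hide about $\sqrt{n/\log n}$ small bumps in the kernel, at unknown lags. Let $a\ge1$ be a constant to be chosen, and set
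\[
m=\big\lceil a\sqrt{n/\log n}\,\big\rceil,\qquad J=\lfloor n^{3/(4d)}\rfloor,\qquad T=\{z\in\{1,\dots,J\}^d:\ z_1\text{ is odd}\}.
\]
Below, $n$ is large enough depending on $a$, but the constants do not depend on $a$. The proof rests on two lemmas, proved at the end of this section.

\begin{lemma}\label{riesz}
There is a family $\mathcal S$ of at least $n^{m/10}$ subsets of $T$, each with $m$ elements, such that $|S\setminus S'|\ge m/2$ for distinct $S,S'\in\mathcal S$. For each $S\in\mathcal S$, there is a real even trigonometric polynomial $\psi^S(\xi)=\sum_{z\in\Z^d}\psi^S_ze^{2i\pi z\cdot\xi}$ such that $|\psi^S|\le1/2$, $\psi^S_z=0$ when $z_1$ is even, and
\[
\frac{3}{32\sqrt m}\le|\psi^S_z|\le\frac1{\sqrt m}\ \text{ if }z\in\pm S,\qquad|\psi^S_z|\le\frac1{32\sqrt m}\ \text{ otherwise}.
\]
\end{lemma}

Let $M$ be the kernel with $\F(M)=(1+|\xi|^2)^{-s}$. Let $\chi\ne0$ be smooth, even and supported in $\{|x|<1/8\}$. Let $C_0$ be a positive multiple of $M\cdot(\chi*\chi)$, so small that $\F(C_0)\le1/4$. It vanishes for $|x|\ge1/4$. Its Fourier transform is a multiple of $\F(M)*\F(\chi)^2$, which is comparable to $\F(M)$ by Peetre's inequality. With $R=3\sqrt d$, define
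\[
C_S(x)=C_0(x)+\sum_z\psi^S_z\,C_0(x-Rz),\qquad P_S=P_{C_S}.
\]
Then $\F(C_S)(\xi)=\F(C_0)(\xi)(1+\psi^S(R\xi))$. So $C_0$ and all the $C_S$ belong to $\M_\delta(s,A)$ as soon as $A\ge A_0(d,s)$.

\begin{lemma}\label{separation}
There is $c_1>0$ such that $\Aff(P_S,P_{S'})\le e^{-2c_1n/m}$ for all distinct $S,S'\in\mathcal S$.
\end{lemma}

Let us prove part (ii) of the theorem. Write $h=n/m$. The bumps in $C_S$ have disjoint supports, so $|C_S-C_0|\le c/\sqrt m$. This difference vanishes on $\{|x|\le2\sqrt d\}$. By~\eqref{matern} with $\eta_0=0$ and $\tau=1/n$, the law $Q_0=P_{C_0,1/n}$ satisfies
\begin{equation}\label{center}
\KL(P_S\|Q_0)\le c_2h\qquad\text{for all }S\in\mathcal S,
\end{equation}
where we may assume $c_2\ge\max(c_1,1)$.

For any law $Q$, let $\mathcal L(Q)=\{S\in\mathcal S:D(P_S,Q)\le c_1h\}$ and $k=|\mathcal L(Q)|$. Apply the Cauchy--Schwarz inequality to $\sqrt{dQ}$ and $\sum_{S\in\mathcal L(Q)}\sqrt{dP_S}$. By Lemma~\ref{separation},
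\[
k^2e^{-c_1h}\le k+k^2e^{-2c_1h},\qquad\text{so that}\qquad k\le2e^{c_1h}.
\]

Now let $S$ be uniform on $\mathcal S$, and let $\X\sim P_S$ given $S$. Let $\pi$ be the probability that $S\in\mathcal L(\widetilde P(\X))$. If $\X$ were instead independent of $S$ with law $Q_0$, this event would have probability at most $2e^{c_1h}/|\mathcal S|$. By~\eqref{center} and the data processing inequality,
\[
\pi\big(\log|\mathcal S|-c_1h-\log2\big)\le c_2h+\log2 .
\]
We have $\log|\mathcal S|\ge m(\log n)/10\ge a^2h/10$. Choosing $a^2=50c_2$ gives $\pi\le1/2$ for large $n$. The average of $\E\,D(P_S,\widetilde P)$ over $\mathcal S$ is then at least $c_1h/2$, which is of order $\sqrt{n\log n}$. \qed

\subsection{Proof of Lemma~\ref{riesz}}

Integrals in this proof are over $[0,1]^d$. Let $e_y(\xi)=\cos(2\pi y\cdot\xi)$, and $h_S=\sum_{y\in S}e_y$ for a subset $S\subset T$ with $m$ elements. For large $n$, we have $m/|T|\le n^{-1/4}$ and $m^2\ge|T|$.

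The integral $\int h_S^4$ is at most the number of quadruples in $S$ with $\pm y_1\pm y_2\pm y_3\pm y_4=0$ for some choice of signs. Take $S$ uniformly at random. Quadruples with at most two distinct elements contribute at most $cm^2$. In the others, some element occurs only once, and it is determined by the rest and by the signs. They contribute at most $cm^4/|T|$ on average. Hence at least half of the sets $S$ satisfy $\int h_S^4\le cm^4/|T|$, and we call them good. Since $\int h_S^2=m/2$, a good set satisfies
\begin{equation}\label{cube}
\int|h_S|^3\le c\,m^{5/2}|T|^{-1/2}\le c\,m^2n^{-1/8}.
\end{equation}

The proportion of sets that share more than $m/2$ elements with a given set is at most $2^m(m/|T|)^{m/2}\le2^mn^{-m/8}$. A greedy choice among the good sets therefore produces the family $\mathcal S$.

Fix $S\in\mathcal S$, and let $(\epsilon_y)_{y\in S}$ be independent uniform signs. We use a Riesz product with imaginary coefficients, a classical device for lacunary series:
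\[
\psi=\frac14\operatorname{Im}\prod_{y\in S}\Big(1+\frac{i\epsilon_y}{\sqrt m}\,e_y\Big).
\]
It is real and even, and $|\psi|\le\frac14(1+1/m)^{m/2}\le1/2$. It involves only products of an odd number of the $e_y$, so $\psi_z=0$ when $z_1$ is even. Its coefficients are
\[
\psi_z=\frac{\epsilon_{\pm z}}{8\sqrt m}\1_{\{z\in\pm S\}}+\frac{\omega_z}4,\qquad
\omega_z=\sum_{\substack{V\subset S\\|V|\ge3\text{ odd}}}\pm\,m^{-|V|/2}\,b_V(z)\prod_{y\in V}\epsilon_y ,
\]
where $b_V(z)\in[0,1]$ is the Fourier coefficient of $\prod_{y\in V}e_y$ at $z$. It remains to find signs for which $|\omega_z|\le1/(8\sqrt m)$ for all $z$.

Every product of the $e_y$ has nonnegative Fourier coefficients. Hence, for $k\ge3$,
\[
\sum_{|V|=k}b_V(z)^2\le\sum_{|V|=k}b_V(z)\le\frac1{k!}\int|h_S|^k\le\frac{m^{k-3}}{k!}\int|h_S|^3 .
\]
Bonami's hypercontractive inequality~\cite[Chapter 9]{odonnell} and~\eqref{cube} give, for $p\ge2$,
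\[
(\E|\omega_z|^p)^{2/p}\le\sum_{|V|\ge3}(p/m)^{|V|}b_V(z)^2\le e^pm^{-3}\int|h_S|^3\le c\,e^pm^{-1}n^{-1/8}.
\]
At most $(2mJ+1)^d\le c\,n^{d+1}$ of the $\omega_z$ are nonzero. With $p=32(d+1)$, we get $\E\max_z|\sqrt m\,\omega_z|^p\le c\,n^{-d-1}$. So suitable signs exist for large $n$. \qed

\subsection{Proof of Lemma~\ref{separation}}

Restricting the observation can only increase the affinity. Let $U=[0,1]^d$. We keep only the cubes $U_v=Rv+U$, $v\in\Z^d$, that are contained in $W$. Call $v$ even or odd according to the parity of $v_1$. Let $K$ be the kernel $C_0(x-y)$ on $U$, and $\rho=\tr K=C_0(0)$. Under $P_S$, the block of the kernel between $U_v$ and $U_w$ is $K$ if $v=w$, and $\psi^S_{w-v}K$ otherwise. It vanishes between distinct even cubes. So the configurations $\X_v$ in the even cubes, translated back to $U$, are independent with law $P_K$, whatever $S$. We condition on them.

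\emph{The conditional means.} Let $N_w$ be the number of points in an odd cube $U_w$. Let $L=K(I-K)^{-1}$ and $\gamma(\x)=\tr L^\x-\rho$, with $\tau=0$. Then $-\rho\le\gamma\le\tr L$ and $\gamma(\emptyset)>0$, and $\gamma(\X_v)$ is centered by~\eqref{minor}. The variables $\gamma_v=\gamma(\X_v)$ are therefore i.i.d., bounded and centered, with a variance $\sigma^2>0$ that depends only on $C_0$. We claim that the conditional mean of $N_w$ is
\begin{equation}\label{condmean}
\mu^S_w=\rho+\sum_{v\text{ even}}(\psi^S_{w-v})^2\,\gamma_v .
\end{equation}
To see this, let $F=\prod_{v\text{ even}}\prod_{x\in\X_v}(1+g_v(x))$, with $g_v$ continuous and $-1<g_v\le0$. Compute $\E[Fe^{tN_w}]$ by~\eqref{pgf} and differentiate at $t=0$. As the kernel is block diagonal on the even cubes, we find
\[
\E[FN_w]=\E F\cdot\Big(\rho-\sum_{v\text{ even}}(\psi^S_{w-v})^2\tr\big[K(I+g_vK)^{-1}g_vK\big]\Big).
\]
The last trace equals $\rho-\tr[K(I+g_vK)^{-1}]$, which is $-\E[F\gamma_v]/\E F$ by~\eqref{minor}. This proves~\eqref{condmean}. Since $\sum_z(\psi^S_z)^2\le1/4$, we have $0\le\mu^S_w\le\mu$ for a constant $\mu$.

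\emph{The conditional affinity.} By~\eqref{density} and the Schur complement formula, the conditional law of the points in the odd cubes has a density proportional to the determinant of a nonnegative kernel. It is therefore a DPP. By~\eqref{pgf} and the inequality $\det(I+Y)\le e^{\tr Y}$ for self-adjoint trace class $Y\ge-I$, the conditional mean of $\exp(\sum_wt_wN_w)$ is at most $\exp(\sum_w\mu^S_w(e^{t_w}-1))$. By the Cauchy--Schwarz inequality, the affinity between the conditional laws under $P_S$ and $P_{S'}$ is at most
\[
\exp\Big(\frac12\sum_w\big[\mu^S_w(e^{t_w}-1)+\mu^{S'}_w(e^{-t_w}-1)\big]\Big).
\]
The choice $t_w=(\mu^{S'}_w-\mu^S_w)/(4\mu)$ bounds this by $\exp(-\sum_w(\mu^S_w-\mu^{S'}_w)^2/(16\mu))$. Consequently,
\begin{equation}\label{affbound}
\Aff(P_S,P_{S'})\le\E\exp\big(-|\Omega\gamma|^2/(16\mu)\big),\qquad\Omega_{wv}=(\psi^S_{w-v})^2-(\psi^{S'}_{w-v})^2 ,
\end{equation}
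where $\gamma=(\gamma_v)$, the index $w$ is odd and the index $v$ is even.

\emph{Conclusion.} The absolute row and column sums of $\Omega$ are at most $1/2$, so $\|\Omega\|\le1/2$. If $w-v\in S\setminus S'$, then $\Omega_{wv}\ge1/(128m)$. Each such lag occurs for at least $cn$ pairs $(w,v)$, because $J=o(n^{1/d})$. Hence $\|\Omega\|_{HS}^2\ge cn/m$. The Hanson--Wright inequality~\cite[Theorem 1.1]{RV}, applied to $\Omega^\top\Omega$, gives
\[
\mathbb P\big(|\Omega\gamma|^2\le\sigma^2\|\Omega\|_{HS}^2/2\big)\le2\exp\big(-c\,\|\Omega\|_{HS}^2/\|\Omega\|^2\big).
\]
With~\eqref{affbound}, we obtain $\Aff(P_S,P_{S'})\le3e^{-cn/m}$, and the lemma follows. \qed

\section{Appendix}\label{appendix}

We prove here the two improvements of~\eqref{trace} that were used in~\eqref{matern}. They do not deteriorate as $\tau\to0$.

\begin{lemma}\label{sobolev}
Let $C\in\M_\delta(s,A)$, $0<\tau\le2$ and $\X\sim P_{C,\tau}$. There is a constant $c$, depending only on $d,s,A$ and $\delta$, such that
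\[
\E\sum_{\substack{x,y\in\X\\|x-y|>2\sqrt d}}G_{xy}^2\le c\,n .
\]
If $s<d$, then also $\E\sum_{x,y\in\X}G_{xy}^2\le c\,n$.
\end{lemma}

\begin{proof}
By~\eqref{KL}, $L$ lies between two constant multiples of the Whittle--Mat\'ern kernel $M$ on $W$. So its reproducing kernel Hilbert space $\mathcal H$ consists of the restrictions to $W$ of the functions of $H^s(\R^d)$. Its norm is equivalent to the quotient norm, with constants independent of $W$, see~\cite{aronszajn}.

\emph{First bound.} Let $\chi$ be smooth, equal to $1$ on $[0,1]^d$ and supported in $[-1,2]^d$. Put $\chi_v=\chi(\cdot-v)$ for $v\in\Z^d$. We have $\sum_v\|\chi_vg\|_{H^s}^2\le c\|g\|_{H^s}^2$, by Leibniz's rule for integer $s$ and by interpolation in general. For a configuration $\z$, let
\[
\|g\|_\z^2=\|g\|_{\mathcal H}^2+\tau^{-1}\sum_{z\in\z}g(z)^2 .
\]
The reproducing kernel of $\mathcal H$ for this norm is $L^\z$. Moreover
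\[
\sum_v\|\chi_vg\|_\z^2\le\beta\|g\|_\z^2 ,
\]
where $\beta\ge1$ does not depend on $\z$, $\tau$ or $W$.

Fix $x$ and take $g=L^\z(x,\cdot)$, so that $\|g\|_\z^2=g(x)\le\lambda(x|\z)$. For $y\in W$ in the cube $v+[0,1]^d$, we have $g(y)^2\le\lambda(y|\z)\|\chi_vg\|_\z^2$. Integrating in $y$ gives
\begin{equation}\label{loc1}
\int_W\frac{L^\z(x,y)^2}{\lambda(x|\z)\lambda(y|\z)}\,dy\le\beta .
\end{equation}
Next let $x\in v+[0,1]^d$ and $|x-y|>2\sqrt d$. Then $\chi_vg$ vanishes at $y$, so $\|\chi_vg\|_{\z\cup y}^2\le\beta g(x)$. Evaluating $\chi_vg$ at $x$ gives $L^{\z\cup y}(x,x)\ge L^\z(x,x)/\beta$. Hence
\begin{equation}\label{loc2}
\lambda(x|\z)\lambda(y|\z)-L^\z(x,y)^2=\lambda(y|\z)\lambda(x|\z\cup y)\ge\lambda(x|\z)\lambda(y|\z)/\beta .
\end{equation}
By~\eqref{block} and~\eqref{gnz2}, the expectation to be bounded equals
\[
\int_{|x-y|>2\sqrt d}\E\,\frac{L^\X(x,y)^2}{\lambda(x|\X)\lambda(y|\X)-L^\X(x,y)^2}\,dx\,dy .
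\]
This is at most $\beta^2n$ by~\eqref{loc1} and~\eqref{loc2}.

\emph{Second bound.} For $x\in\X$, let $\varrho_x$ be the minimum of $1$ and of the distance from $x$ to $\X\setminus x$. Let $\chi$ now be smooth, supported in $\{|x|<1/2\}$, with $\chi(0)=1$. Given a vector $a=(a_x)_{x\in\X}$, the function
\[
g=\sum_xa_x\,\chi\big((\cdot-x)/\varrho_x\big)
\]
takes the value $a_x$ at $x$, and its terms have disjoint supports. So $\|g\|_{H^k}^2\le c\sum_xa_x^2\varrho_x^{d-2k}$ for integers $k\ge0$, and also for $k=s$ by interpolation. Since $a^\top L_\X^{-1}a$ is the smallest squared norm of such an interpolant in $\mathcal H$,
\[
G\le L_\X^{-1}\le c\operatorname{diag}(\varrho_x^{d-2s}),\qquad\text{whence}\qquad\tr G^2\le c\sum_{x\in\X}G_{xx}\,\varrho_x^{d-2s}.
\]
By~\eqref{gnz1}, and since $\X$ has intensity $C(0)+\tau$,
\[
\E\tr G^2\le c\int_W\E\min\big(1,\operatorname{dist}(x,\X)\big)^{d-2s}dx\le c\,n\Big(1+\int_{|z|<1}|z|^{d-2s}dz\Big).
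\]
The last integral is finite when $s<d$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{aronszajn} N.~Aronszajn. Theory of reproducing kernels. \emph{Trans. Amer. Math. Soc.} 68 (1950).

\bibitem{baraud} Y.~Baraud. Estimation of the density of a determinantal process. \emph{Confluentes Math.} 5 (2013).

\bibitem{baraud26} Y.~Baraud. Robust Bayes-like estimation of the distribution of a determinantal process. arXiv:2611.09426 (2026).

\bibitem{BC} A.~R. Barron and T.~M. Cover. Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37 (1991).

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Mat. Sb.} 73 (1967).

\bibitem{BLbrillinger} C.~A.~N. Biscio and F.~Lavancier. Brillinger mixing of determinantal point processes and statistical applications. \emph{Electron. J. Stat.} 10 (2016).

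\bibitem{BLrepulsive} C.~A.~N. Biscio and F.~Lavancier. Quantifying repulsiveness of determinantal point processes. \emph{Bernoulli} 22 (2016).

\bibitem{BLcontrast} C.~A.~N. Biscio and F.~Lavancier. Contrast estimation for parametric stationary determinantal point processes. \emph{Scand. J. Stat.} 44 (2017).

\bibitem{BGL} S.~G. Bobkov, I.~Gentil and M.~Ledoux. Hypercontractivity of Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80 (2001).

\bibitem{BMRU} V.-E. Brunel, A.~Moitra, P.~Rigollet and J.~Urschel. Rates of estimation for determinantal point processes. \emph{Conference on Learning Theory} (2017).

\bibitem{DM} L.~Decreusefond and G.~Moroz. Optimal transport between determinantal point processes and application to fast simulation. arXiv:2011.00822 (2020).

\bibitem{FB} M.~Fanuel and R.~Bardenet. Nonparametric estimation of continuous DPPs with kernel methods. \emph{Advances in Neural Information Processing Systems} 34 (2021).

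\bibitem{GY} H.-O. Georgii and H.~J. Yoo. Conditional intensity and Gibbsianness of determinantal point processes. \emph{J. Stat. Phys.} 118 (2005).

\bibitem{heinrich} L.~Heinrich. On the strong Brillinger-mixing property of $\alpha$-determinantal point processes and some applications. \emph{Appl. Math.} 61 (2016).

\bibitem{KT} A.~Kulesza and B.~Taskar. Determinantal point processes for machine learning. \emph{Found. Trends Mach. Learn.} 5 (2012).

\bibitem{LMR} F.~Lavancier, J.~M{\o}ller and E.~Rubak. Determinantal point process models and statistical inference. \emph{J. R. Stat. Soc. Ser. B} 77 (2015).

\bibitem{macchi} O.~Macchi. The coincidence approach to stochastic point processes. \emph{Adv. Appl. Probab.} 7 (1975).

\bibitem{odonnell} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press (2014).

\bibitem{PP} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.} 23 (2014).

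\bibitem{PDL} A.~Poinas, B.~Delyon and F.~Lavancier. Mixing properties and central limit theorem for associated point processes. \emph{Bernoulli} 25 (2019).

\bibitem{PL} A.~Poinas and F.~Lavancier. Asymptotic approximation of the likelihood of stationary determinantal point processes. \emph{Scand. J. Stat.} 50 (2023).

\bibitem{RV} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{shirai} T.~Shirai and Y.~Takahashi. Random point fields associated with certain Fredholm determinants I: fermion, Poisson and boson point processes. \emph{J. Funct. Anal.} 205 (2003).

\bibitem{soshnikov} A.~Soshnikov. Determinantal random point fields. \emph{Russian Math. Surveys} 55 (2000).

\bibitem{wang} F.-Y. Wang. Harnack inequalities on manifolds with boundary and applications. \emph{J. Math. Pures Appl.} 94 (2010).

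\bibitem{YB} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27 (1999).

\bibitem{zhang} T.~Zhang. Covering number bounds of certain regularized linear function classes. \emph{J. Mach. Learn. Res.} 2 (2002).

\end{thebibliography}

\end{document}
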